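# On the Gap in Menger's Theorem for Temporal Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a temporal graph, a minimum $s$–$z$ vertex separator can be larger than the maximum number of vertex-disjoint temporal $s$–$z$ paths. Kempe, Kleinberg and Kumar (JCSS 64, 2002) showed that the ratio of the two can be $\Omega(n^{1/3})$, while the trivial upper bound is $n$. We determine the worst-case ratio up to a factor of $O(\sqrt{\log n})$. We construct temporal graphs with $n$ vertices in which any two temporal $s$–$z$ paths meet, yet every separator has $\Omega(n/\sqrt{\log n})$ vertices. Each edge has one label and all labels are distinct. We also prove that the ratio is always $o(n)$. Both bounds carry over to the integrality gap of the path relaxation for minimum temporal separators.

## 1 Introduction

The resilience of a connection in a network can be measured by the number of disjoint routes between its endpoints, or by the number of failures needed to break it. For static graphs, Menger's theorem says that the two measures agree. In transportation and communication networks, however, links are often available only at certain times, and routes must respect the schedule. The two measures then differ. In this work, we ask how far apart they can be.

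**Temporal Graphs and Temporal Separators.** In a *temporal graph*, each edge carries a set of time labels. A *temporal path* traverses its edges at nondecreasing times. For nonadjacent vertices $s$ and $z$, let $p$ be the maximum number of internally vertex-disjoint temporal $s$–$z$ paths. Let $c$ be the minimum number of other vertices whose removal destroys all such paths. The *Menger gap* $g(n)$ is the largest value of $c/p$ over temporal graphs with at most $n$ vertices and $p\ge1$. Clearly, $g(n)\le n$.

**Previous Work and Motivation.** Berman [3] observed that $c$ can exceed $p$. Kempe, Kleinberg and Kumar [10] showed that the ratio is unbounded, even with one label per edge (see also [12, Section 3]). Their graphs have $2k-1$ distinguished vertices. Every temporal $s$–$z$ path visits at least $k$ of them, so $p=1$, while $c\ge k$. The graphs have $\Theta(k^3)$ vertices in total, which gives $g(n)=\Omega(n^{1/3})$.

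If edges have many labels and paths must use strictly increasing labels, temporal paths can model paths of bounded length. The examples of Baier et al. [2] then give a ratio of $\Omega(\sqrt n)$. To our knowledge, no larger lower bound and no $o(n)$ upper bound were known.

Later work has recovered versions of Menger's theorem by removing a vertex only at particular times [9, 11], and has studied the complexity and approximability of temporal separators [4, 8, 14]. It leaves open the size of the gap in the original statement. In particular, it does not tell us whether a network with no two disjoint routes can survive $n^{1-o(1)}$, or even $\Omega(n)$, arbitrary vertex failures.

**Contribution.** We answer both questions, by proving that

$$g(n)=\Omega\big(n/\sqrt{\log n}\big)\qquad\text{and}\qquad g(n)=o(n).$$

In Section 3, we construct graphs with $p=1$ and $c=\Omega(n/\sqrt{\log n})$ (Theorem 3.1). Their labels are distinct and each edge has only one. So the bound holds in the model of [10], for both strict and non-strict paths. The same graphs give an almost linear integrality gap for the natural linear program for temporal separators (Corollary 3.5).

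In Section 4, we prove that a linear gap is impossible (Theorem 4.1). This holds for non-strict paths, with any number of labels per edge and any lifetime. We do not determine the exact order of $g(n)$ between the two bounds, and we do not prove the upper bound for strict paths with repeated labels.

**Comparison to Previous Work.** One part of our construction resembles an idea of Axiotis and Fotakis [1], who used it to obtain dense minimally connected temporal graphs and did not consider separators. They run linearly many edge-disjoint paths through the same vertices, each at its own time, so that moving from one path to a later one gives no shortcut. An interconnecting part then adds the missing connections and preserves this property.

We use such a family of paths in place of the many private connections of [10], and we keep the majority argument of [10] to force $p=1$. The main new ingredient is an interconnecting part that survives the removal of vertices. Its use of many scales was suggested by depth-robust graphs [6, 13].

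The upper bound adapts the Venetian blind construction from geometric measure theory (see, e.g., [7]). It also uses the fact that a Lipschitz function is nearly affine at most locations and scales [5]. We prove the forms of both that we need.

## 2 The Model and Preliminaries

A temporal graph is a finite undirected graph in which each edge has a nonempty finite set of integer labels. A temporal path is a path with a choice of one label per edge, such that the chosen labels are nondecreasing. It is *strict* if they are increasing. Every temporal walk contains a temporal path with the same endpoints.

Vertices other than $s$ and $z$ are *inner*. A *separator* is a set of inner vertices that meets every temporal $s$–$z$ path.

**Probabilistic Tools.** We use two standard bounds.

- *Kolmogorov's inequality.* A walk of $h$ independent uniform steps $\pm\sigma$ gets to distance $b$ from its start with probability at most $h\sigma^2/b^2$.
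- *Chernoff's bound.* A sum of independent indicator variables with mean at least $b$ is at most $b/2$ with probability at most $e^{-b/8}$.

## 3 A Lower Bound on the Menger Gap

In this section, we construct graphs in which all temporal paths meet, although no small set of vertices meets them all.

**Theorem 3.1.** *For every $T=2^h$ with $h\ge1$, there is a temporal graph with $O(T\sqrt h)$ vertices, one label per edge and distinct labels, in which $p=1$ and $c>T/8$. Hence $g(n)=\Omega(n/\sqrt{\log n})$.*

*Proof.* Let $w=\lceil288\sqrt h\,\rceil$. We need three definitions.

- A *trajectory* is a function $y:\{0,\dots,T\}\to\mathbb Z$ with $y(t+1)-y(t)\in\{0,1\}$ for all $t<T$.
- A *front* is a nondecreasing function $R:\{0,\dots,T\}\to\{0,\dots,3T-1\}$ with $R(t+1)=R(t)$ for at least $T/2$ values of $t$.
- A trajectory $y$ *overtakes* $R$ *at* $t$ if $y(t)\le R(t)$ and $y(t+1)>R(t+1)$.

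**Lemma 3.2.** *There is a list of $1024wT$ trajectories with the following property. For every front $R$ and every $Z\subseteq\{0,\dots,T-1\}$ with $|Z|\le T/(8w)$, more than $T$ trajectories in the list overtake $R$ at some $t\notin Z$.*

We prove this in Section A.1.

*The Construction.* Time is divided into rounds $0,\dots,T$. Besides $s$ and $z$, the graph has four kinds of vertices:

- the *spine* vertices $a_0,\dots,a_{3T}$;
- the *connectors* $b_0,\dots,b_{5T-1}$;
- one *carrier* $q$ for each trajectory $y_q$ in the list of Lemma 3.2;
- $2w$ *messengers* for each round.

The source, the spine vertices and the carriers are called *positioned*. In round $t$, the position of $s$ is $0$, that of $a_i$ is $i$, and that of a carrier $q$ is $y_q(t)$. Fix an arbitrary order $\prec$ on the positioned vertices.

We list the edges in order of increasing label. Round $t$ has two phases.

1. One after another, the $2w$ messengers of round $t$ are joined to all positioned vertices, in order of decreasing position. Ties are broken by $\prec$ for $w$ of the messengers, and by the reverse of $\prec$ for the other $w$.
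2. The edges of the path
$$P_t=(a_0,\ b_{2t},\ a_1,\ b_{2t+1},\ \dots,\ b_{2t+3T-1},\ a_{3T})$$
appear in order from $a_0$ to $a_{3T}$.

After round $T$, the vertex $z$ is joined to $a_{3T}$ and to every carrier $q$ with $y_q(T)\ge3T$.

The edge $\{a_i,b_j\}$ can lie in $P_t$ only if $i\in\{j-2t,\,j-2t+1\}$. Hence the paths $P_t$ are edge-disjoint, and every edge has one label. The number of vertices is $O(wT)$.

*Intuition and Main Claims.* A path from $s$ to $z$ has to gain $3T$ units of position. Messengers give no gain, and waiting at carriers gives at most $T$ in total. Waiting at a connector for a later path $P_t$ only loses ground. So most of the gain is made along the spine, one vertex at a time.

**Lemma 3.3.** *Every temporal $s$–$z$ path contains at least $2T$ spine vertices.*

Now remove a small set $X$, and follow the largest position reached from $s$. The paths $P_t$ push it forward until it stops at a removed vertex, so it stands still most of the time. The messengers reach every surviving carrier behind it. Such a carrier cannot pass it without taking it along.

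**Lemma 3.4.** *If $X$ is a separator with $|X|\le T/8$, then there are a front $R$ and a set $Z\subseteq\{0,\dots,T-1\}$ with $|Z|\le T/(8w)$, such that every carrier whose trajectory overtakes $R$ at some $t\notin Z$ belongs to $X$.*

These two lemmas are proved in Sections A.2 and A.3. Lemmas 3.2 and 3.4 show that no separator has at most $T/8$ vertices. In particular, $p\ge1$. The spine has $3T+1<4T$ vertices, so Lemma 3.3 gives $p=1$. For general $n$, we take the largest $T$ for which the graph has at most $n$ vertices. ∎

The *path relaxation* assigns nonnegative weights to the inner vertices. It minimizes the total weight, subject to every temporal $s$–$z$ path having weight at least $1$.

**Corollary 3.5.** *The worst-case integrality gap of the path relaxation is $\Omega(n/\sqrt{\log n})$ and $o(n)$.*

*Proof.* By Lemma 3.3, placing weight $1/(2T)$ on each spine vertex is feasible and costs less than $2$. This gives the lower bound. The value of the relaxation is always at least $p$, so the upper bound follows from Theorem 4.1 below. ∎

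## 4 An Upper Bound on the Menger Gap

We next show that the lower bound cannot be improved to $\Omega(n)$.

**Theorem 4.1.** $g(n)=o(n)$.

The main step concerns graphs in which all temporal paths are long.

**Lemma 4.2.** *Fix $\varepsilon\in(0,1)$ and let $n$ be sufficiently large. If a temporal graph has at most $n$ inner vertices, and every temporal $s$–$z$ path has more than $\varepsilon n$ inner vertices, then $c\le\varepsilon n$.*

*Proof of Theorem 4.1.* Take a maximal family of internally disjoint temporal $s$–$z$ paths with at most $\varepsilon n$ inner vertices each. Remove their inner vertices, of which there are at most $p\varepsilon n$. Lemma 4.2 applies to the remaining graph. Hence $c\le(p+1)\varepsilon n\le2\varepsilon np$. ∎

*Proof of Lemma 4.2.* Adding isolated vertices, we assume that there are exactly $n$ inner vertices. Let $k=\lfloor\varepsilon n\rfloor$.

*Positions and Runs.* For an inner vertex $v$, consider the temporal $s$–$v$ paths that avoid $z$ and use labels at most $t$. Let $d(v,t)$ be the least number of inner vertices on such a path, counting $v$. We cap this value at $k+1$, and set it to $k+1$ if there is no such path. Then $d(v,t)$ is nonincreasing in $t$. Moreover, $|d(u,t)-d(v,t)|\le1$ whenever $\{u,v\}$ has label $t$.

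We refine time into steps $\tau=0,1,\dots$ and give each inner vertex a position $x_v(\tau)$. All positions start at $k+1$ and end at $0$. Each step lowers one vertex by one unit, and the configurations $d(\cdot,t)$ occur in order along the way.

A *state* is a pair $(v,\tau)$, and its position is $x_v(\tau)$. A *run* is a sequence of states in which each move is either

- a *wait*, from $(v,\tau)$ to $(v,\tau+1)$, or
- a *hop*, from $(u,\tau)$ to $(v,\tau)$, with $|x_u(\tau)-x_v(\tau)|\le1$.

Every temporal $s$–$z$ path gives a run on its inner vertices from position $1$ to position $k+1$. It suffices to find a small set that meets all such runs.

*A Planar Picture.* Let $\alpha=\lceil8/\varepsilon\rceil$. For $0\le x\le k+1$, define

$$F(x,\tau)=|\{v:x_v(\tau)\le x\}|,\qquad \varphi(x,\tau)=F(x,\tau)-\alpha x,\qquad \psi(x,\tau)=\min_{0\le x'\le x}\varphi(x',\tau).$$

Since $F$ is nondecreasing in both arguments,

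$$\psi(x',\tau')\ \ge\ \psi(x,\tau)-\alpha\max\{x'-x,0\}\qquad\text{whenever }\tau'\ge\tau. \tag{1}$$

The *point* of a state $(v,\tau)$ is $(x,y)$, where $x=x_v(\tau)$ and $y=\psi(x,\tau)$. We write $\theta=y-x$. All values of $\theta$ lie in $[-11n,n]$. One move changes $x$ by at most $1$ and $\theta$ by at most $\alpha+2$.

For a fixed vertex $v$, the coordinate $x$ never increases and $y$ never decreases. Thus the points of $v$ lie on the graph $x=f_v(\theta)$ of a nonincreasing 1-Lipschitz function. We define $f_v$ by linear interpolation, and extend it by constants to all of $\mathbb R$.

We also use the set of integer points

$$\Gamma=\{(x,y):\ 1\le x\le k+1,\ \ \psi(x,\tau)\le y<\psi(x-1,\tau)\text{ for some }\tau\}.$$

*The Scale.* Let $K=(\alpha+1)(4\alpha+10)$. Fix an integer $m\ge2(K+2)$ with $234\,\alpha e^{2K+6}/m\le\varepsilon/3$. Let $\delta=1/m$ and $L=2m^{m+2}$. For a positive integer $\mu$ and $\ell=L\mu$, we use the following notions.

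- A *piece* of $v$ is a nonempty set formed by all its states with $\theta\in[q\ell,(q+1)\ell)$, for some integer $q$.
- This piece is *straight* if, on $[q\ell,(q+2)\ell]$, the function $f_v$ is within $\mu$ of an affine function of slope $-u$, with $u\in[0,1]$. We fix one such $u$ and call it the *speed* of the piece.
- A point of $\Gamma$ is *porous* if some square of $\mu\times\mu$ integer points misses $\Gamma$ and lies entirely within distance $3\alpha\ell$ of it. Distances are in the maximum norm.

**Lemma 4.3.** *Let $\eta=\varepsilon/(9\alpha)$. There is an integer $\mu\ge\alpha+3$, bounded by a function of $\varepsilon$ alone, for which at most $\eta n^2$ points of $\Gamma$ are porous and at most $\eta n^2/\ell$ pieces are not straight.*

We fix this $\mu$. The proof is in Section B.1.

*The Separator.* For $0\le j\le m$, let

$$\sigma_j=j\delta,\qquad o_j=x+\sigma_j\theta,\qquad \omega_j=\delta^{j+1}\ell .$$

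Each $\omega_j$ is an integer, and $2\mu=\delta\omega_m$. Let $\Lambda_0=\ell/2$, and let $\Lambda_j=(1-(K+2)\delta)\,\omega_{j-1}$ for $j\ge1$.

Choose independent uniform shifts $\xi_j\in[0,\Lambda_j)$. The *bands of level $j$* are the sets

$$\{\xi_j+i\Lambda_j\le o_j\le\xi_j+i\Lambda_j+\omega_j\},\qquad i\in\mathbb Z.$$

Let $S_j$ be the set of points that lie in a band of each of the levels $0,\dots,j$.

Independently, choose a uniform integer $y_0\in[-2n,-n-1]$. The *strip* is the set $\{y_0-\alpha(\ell+1)\le y\le y_0\}$. Let $r(\tau)$ be the least $x$ with $\psi(x,\tau)\le y_0$. Since $-\alpha x\le\varphi(x,\tau)\le n-\alpha x$, we have $2\le r(\tau)\le k/2$. Moreover, $r$ is nondecreasing and $(r(\tau),y_0)\in\Gamma$.

We put a vertex $v$ in $X$ if one of the following holds.

- **(X1)** For some $\tau$, we have $x_v(\tau)=r(\tau)$ and the point $(r(\tau),y_0)$ is porous.
- **(X2)** A piece of $v$ that is not straight meets the strip.
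- **(X3)** A straight piece of $v$ meets the strip, and also meets $S_j$ for some $j$ such that $\sigma_j$ is at least its speed.

*Intuition and Main Claims.* The bands form a Venetian blind, with each level thinner than the last and slightly rotated. A straight piece is removed only if it meets the part of the blind that is almost parallel to it, and this is unlikely. On the other hand, a run that crosses a band must cross a band of the next level, because going around would take more vertices than are available. At the last level, no vertices are left.

**Lemma 4.4.** *The expected size of $X$ is at most $\varepsilon n$.*

**Lemma 4.5.** *For every outcome of the random choices, every run from position $1$ to position $k+1$ uses a vertex of $X$.*

These are proved in Sections B.2 and B.3. Together they give a separator of size at most $\varepsilon n$. ∎

# Appendix

## A Technical Details for Theorem 3.1

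### A.1 The Trajectories: Proof of Lemma 3.2

We define a random trajectory that overtakes any fixed front with probability $\Omega(1/\sqrt h)$, and then take independent copies of it.

*The distribution.* Let $\sigma=1/(8\sqrt h)$. Consider the dyadic subintervals of $[0,T]$ of length at least $1$. We give each such interval $I$ an independent uniform sign $\epsilon_I$, and a slope $u_I$ defined from the top down. Set $u_{[0,T]}=1/2$, and call $I$ *live* if $u_I\in[\sigma,1-\sigma]$.

- If $I$ is live, its left and right halves get the slopes $u_I+\epsilon_I\sigma$ and $u_I-\epsilon_I\sigma$.
- Otherwise, both halves get the slope $u_I$.

All slopes lie in $[0,1]$. By Kolmogorov's inequality, a fixed unit interval fails to be live with probability at most $h\sigma^2/(3/8)^2=1/9$.

Let $Y$ be the continuous function with $Y(0)=0$ and slope $u_I$ on each unit interval $I$. Its average slope on every dyadic interval $I$ is then $u_I$. Choose $\xi$ uniformly in $[-T,3T]$, and let $y(t)=\lceil Y(t)+\xi\rceil$. This is a trajectory.

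Fix a front $R$, interpolate it linearly, and let $D=Y-R$. The trajectory $y$ overtakes $R$ at $t$ exactly when

$$D(t)\le-\xi<D(t+1). \tag{2}$$

Let $U$ be the union of the intervals $[D(t),D(t+1)]$ over all integers $t$ with $D(t)<D(t+1)$. We show that its measure satisfies $\mathbb E|U|\ge T/(4w)$.

*Finding rises.* Let $\rho_I$ be the average slope of $D$ on $I$. Call $I$ *critical* if it is a maximal dyadic interval with $\rho_I>-\sigma/2$. Critical intervals have disjoint interiors.

Every live unit interval on which $R$ is constant lies in a critical interval. That interval is live too, because the halves of an interval that is not live are not live. Hence the live critical intervals have expected total length at least $(8/9)(T/2)=4T/9$.

Let $I$ be live and critical. There are two cases.

- If $|I|=1$, then $u_I\le1-\sigma$ and $\rho_I>-\sigma/2$ force $R$ to be constant on $I$. So $\rho_I\ge\sigma$, and we call $I$ a *rise*.
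- If $|I|\ge2$, the average slopes of $D$ on its halves are $\rho_I\pm(\epsilon_I\sigma-r_I)$, where $r_I$ depends only on $R$. Whether $I$ is live and critical depends only on the signs of the intervals strictly containing it. So, with conditional probability at least $1/2$, we have $|\epsilon_I\sigma-r_I|\ge\sigma$. In that event one half has slope above $\sigma/2$, and we call that half a *rise*.

The rises have disjoint interiors and expected total length at least $T/9$. Furthermore,

$$\max_J D-\min_J D\ \ge\ \sigma|J|/4\qquad\text{for every dyadic interval }J\text{ that contains a rise.} \tag{3}$$

Indeed, either the rise makes up at least half of $J$, or $J$ strictly contains a critical interval. In the second case $\rho_J\le-\sigma/2$.

*From rises to $U$.* If $t<t'$ are real and $D(t)<D(t')$, then $[D(t),D(t')]\subseteq U$. This has two consequences. First, the values of $D$ at the two ends of a rise lie in one connected component $W$ of $U$, and we assign the rise to $W$. Second, if $t_1<t_2$ and $D(t_1),D(t_2)\in W$, then $D([t_1,t_2])\subseteq W$. An intermediate value above or below $W$ would extend the component.

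Fix $W$, and let $H$ be the smallest interval containing all the rises assigned to it. Then $D(H)\subseteq W$. Each of these rises lies in a maximal dyadic subinterval of $H$, and $H$ has at most two maximal dyadic subintervals of each length. Let $J$ be the longest one that contains such a rise. The rises assigned to $W$ then have total length at most $4|J|$, while (3) gives $|W|\ge\sigma|J|/4$.

Summing over the components, $|U|$ is at least $\sigma/16$ times the total length of the rises. Therefore

$$\mathbb E|U|\ \ge\ \frac{\sigma T}{144}\ =\ \frac{T}{1152\sqrt h}\ \ge\ \frac{T}{4w}.$$

*The list.* Fix $Z$ with $|Z|\le T/(8w)$. Each interval in (2) has length at most $1$, and $U$ lies in the range $[-3T,T]$ of $-\xi$. So $y$ overtakes $R$ at some $t\notin Z$ with probability at least

$$\frac{T/(4w)-T/(8w)}{4T}=\frac1{32w}.$$

Among $1024wT$ independent trajectories, the expected number that do so is at least $32T$. By Chernoff's bound, the number exceeds $16T$ except with probability $e^{-4T}$.

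There are at most $\binom{4T}{T+1}\le2^{4T}$ fronts and at most $2^T$ sets $Z$. Since $2^{5T}e^{-4T}<1$, some list works for all of them. ∎

### A.2 All Paths Meet: Proof of Lemma 3.3

Apart from its last edge, a temporal $s$–$z$ path alternates between positioned vertices and messengers or connectors. We track its position, which starts at $0$ and is at least $3T$ in round $T$.

- A messenger has edges in one round only, and meets vertices in order of decreasing position. Passing through it does not increase the position.
- Waiting at a positioned vertex from round $t$ to round $t'$ increases the position by at most $t'-t$. All the waiting together contributes at most $T$.
- Suppose the path enters $b_j$ from $a_i$ in round $t$, and leaves to $a_{i'}$ in round $t'\ge t$. Then $i'\le j-2t'+1\le j-2t+1\le i+1$.

Hence the path passes through at least $2T$ connectors. Each of them is followed by a different spine vertex. ∎

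### A.3 A Small Separator Defines a Front: Proof of Lemma 3.4

A vertex is *reached* at a given moment if a temporal path from $s$ that avoids $X$ has arrived at it by then. Using the positions of round $t$, define:

- $R(t)$, the largest position of a vertex reached before round $t$;
- $E(t)$, the largest position of a vertex reached by the end of round $t$.

Then $R(0)=0$ and $R(t)\le E(t)\le R(t+1)\le E(t)+1$. All these values are at most $3T-1$, since otherwise $z$ would be reached.

Call a round *bad* if $X$ contains all $w$ of its messengers with one of the two tie-breaking orders, and *good* otherwise. There are at most $|X|/w$ bad rounds. Let $Z$ be the set of bad rounds before round $T$.

The first phase of round $t$ reaches no new vertex of position above $R(t)$. If the round is good, this phase reaches every positioned vertex $v\notin X$ of position at most $R(t)$. To see this, take a previously reached vertex of position $R(t)$. Either it is $v$, or some surviving messenger meets it before meeting $v$.

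Now suppose that a carrier $q\notin X$ overtakes $R$ at some $t\notin Z$. Since $y_q(t)\le R(t)$, it is reached by the end of round $t$. But then $R(t+1)\ge y_q(t+1)$, a contradiction.

It remains to show that $R$ is a front. We claim that if round $t$ is good and $e=E(t)$, then

$$X\cap\{a_e,\ b_{2t+e},\ a_{e+1}\}\ne\emptyset .$$

Suppose not. If $e=R(t)$, then $a_e$ is reached by the end of the first phase. If $e>R(t)$, then position $e$ is first attained in the second phase, so $a_e$ is reached through one of its edges in $P_t$. In both cases, $b_{2t+e}$ is reached by the time of the edge $\{a_e,b_{2t+e}\}$. The next edge of $P_t$ then reaches $a_{e+1}$, contradicting $e=E(t)$.

By the claim, we can charge the values of $E$ to vertices of $X$.

- Each spine vertex in $X$ accounts for at most two values of $E$.
- Each connector in $X$ accounts for at most one round, because $2t+E(t)$ is strictly increasing.
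- The number of bad rounds is at most the number of messengers in $X$.

So $E$ takes at most $2|X|$ values, and $R$ takes at most $4|X|+1$. As $R$ is nondecreasing, it changes at most $4|X|\le T/2$ times. ∎

## B Technical Details for Theorem 4.1

### B.1 Choosing the Scale: Proof of Lemma 4.3

Let $\beta\ge26/\eta$ be a multiple of $12\alpha L$. We consider the scales

$$\ell_i=\beta^{2i+1},\qquad \mu_i=\ell_i/L,\qquad 0\le i<H,$$

where $H$ is a constant chosen below. Each $\mu_i$ is a multiple of $12\alpha$.

*Porous points.* Let $Z_i$ be the set of integer points whose distance from $\Gamma$ lies in $(\mu_i/4,\,3\alpha\ell_i]$. These sets are disjoint. They lie in a box of side $O(n)$, so their total size is $O(n^2)$.

Suppose that a point is porous at scale $i$. The central part of its empty square gives $\mu_i^2/4$ points of $Z_i$ within distance $3\alpha\ell_i$ of it. Each point of $Z_i$ is counted in this way at most $(7\alpha\ell_i)^2$ times. Hence at most $196\alpha^2L^2|Z_i|$ points are porous at scale $i$.

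*Straight pieces.* Fix $v$, and let $f_{v,i}$ interpolate $f_v$ linearly between the multiples of $\beta^{2i}$. Its derivative is the average of $f_v'$ on each grid interval. Since the grids are nested, the functions $g_{v,i}=f'_{v,i}-f'_{v,i+1}$ are orthogonal in $L^2(\mathbb R)$, and

$$\sum_i\|g_{v,i}\|_2^2\ \le\ \|f_v'\|_2^2\ \le\ k+1 .$$

Call a grid interval $I$ of length $\beta^{2i+2}=\beta\ell_i$ *flat* for $v$ if $\int_I|g_{v,i}|\le\mu_i/2$. On a flat interval,

$$|f_v-f_{v,i+1}|\ \le\ \beta^{2i}+\mu_i/2\ \le\ \mu_i ,$$

and $f_{v,i+1}$ is affine with slope in $[-1,0]$. The interval $I$ consists of $\beta$ intervals of length $\ell_i$. If $I$ is flat, the pieces in the first $\beta-1$ of them are straight. Over all $v$ and $I$, at most $13n^2/(\beta\ell_i)\le\eta n^2/(2\ell_i)$ pieces lie in a last subinterval.

If $I$ is not flat, the Cauchy–Schwarz inequality gives $\int_Ig_{v,i}^2\ge\mu_i^2/(4\beta\ell_i)$. So at most $4\beta^2L^2\|g_{v,i}\|_2^2/\ell_i$ pieces of $v$ lie in intervals that are not flat.

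*Averaging.* We have shown that

$$\sum_{i<H}\Big(196\alpha^2L^2|Z_i|+4\beta^2L^2\sum_v\|g_{v,i}\|_2^2\Big)\ \le\ Cn^2$$

for all sufficiently large $n$, where $C$ depends only on $\alpha$, $L$ and $\beta$. Take $H\ge2C/\eta$. Some term of the sum is at most $\eta n^2/2$, and the corresponding $\mu_i$ has both required properties. ∎

### B.2 The Size of the Separator: Proof of Lemma 4.4

*Rule (X1).* Fix $x$, and let $\tau_1$ and $\tau_2$ be the first and last steps with $r(\tau)=x$. Then $\varphi(x-1,\tau_1)>y_0\ge\varphi(x,\tau_2)$. The number of vertices that occupy position $x$ during this period is at most

$$F(x,\tau_2)-F(x-1,\tau_1)<\alpha .$$

The expected number of porous points at height $y_0$ is at most $\eta n$. So (X1) contributes at most $\alpha\eta n\le\varepsilon n/3$.

*Rule (X2).* The $y$-coordinates in a piece differ by less than $\ell$. Hence a piece meets the strip with probability at most $3\alpha\ell/n$. So (X2) contributes at most $3\alpha\eta n=\varepsilon n/3$.

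*Rule (X3).* Fix a straight piece of speed $u$, and let $j$ be least with $\sigma_j\ge u$. The sets $S_i$ decrease with $i$, so it suffices to bound the probability that the piece meets $S_j$.

Split the piece into $\delta^{-j}$ parts of $\theta$-length $\delta^j\ell$. On one part, $o_i$ varies by at most

$$|u-\sigma_i|\,\delta^j\ell+2\mu .$$

This is at most $2\omega_j$ for $i=j$, and at most $2\delta\omega_i$ for $i<j$. Here we use $|u-\sigma_i|\le\delta$ for $i\in\{j-1,j\}$, and $|u-\sigma_i|\le1$ for smaller $i$.

The shifts are independent. So the part meets $S_j$ with probability at most

$$3(1+2\delta)^j\prod_{i=0}^j\frac{\omega_i}{\Lambda_i}
=3(1+2\delta)^j\cdot\frac{2\delta^{j+1}}{(1-(K+2)\delta)^{j}}
\ \le\ 6e^{2K+6}\,\delta^{j+1}.$$

The whole piece therefore meets $S_j$ with probability at most $6e^{2K+6}\delta$. This event is independent of $y_0$. There are at most $13n^2/\ell$ pieces, so (X3) contributes at most

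$$\frac{13n^2}{\ell}\cdot\frac{3\alpha\ell}{n}\cdot6e^{2K+6}\delta=234\,\alpha e^{2K+6}\delta n\le\frac{\varepsilon n}3 .\qquad∎$$

### B.3 No Run Survives: Proof of Lemma 4.5

We first relate $\varphi$ to $\psi$ near points that are not porous.

**Claim B.1.** *Let $b=\psi(x,\tau)$. If $\varphi(x,\tau)\ge b+2\alpha\mu$, then $\Gamma$ misses the square $[x+1,x+\mu]\times[b,b+\mu-1]$.*

*Proof.* Suppose that $(x',y)$ lies in the square and that $\psi(x',\tau')\le y<\psi(x'-1,\tau')$. If $\tau'\le\tau$, then $\psi(x'-1,\tau')\le b\le y$, a contradiction. If $\tau'>\tau$, note that $\psi(x',\tau')<\psi(x'-1,\tau')$ forces $\psi(x',\tau')=\varphi(x',\tau')$. But

$$\varphi(x',\tau')\ \ge\ \varphi(x,\tau)-\alpha\mu\ \ge\ b+\alpha\mu\ >\ y ,$$

which is again a contradiction. ∎

Suppose now that a run from position $1$ to position $k+1$ avoids $X$.

*Localizing the run.* Consider the last state of the run with position below $r(\tau)$. Waiting cannot raise a position or lower $r$. So the next move is a hop, to position $x_0=r(\tau_0)$ at some step $\tau_0$. By (X1), the point $(x_0,y_0)$ is not porous.

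From this state on, the run satisfies $x\ge r(\tau)\ge x_0$, and hence $y\le y_0$. Let $\pi$ be the subrun from this state to the first later state of position $x_0+\ell$. Such a state exists because $x_0+\ell\le k$.

Since $\psi(x_0-1,\tau_0)>y_0$, inequality (1) shows that all points of $\pi$ lie in the strip. By (X2) and (X3), we obtain:

$(*)$ Every state of $\pi$ belongs to a straight piece. If its point lies in $S_j$, that piece has speed greater than $\sigma_j$.

Say that a subrun of $\pi$ *climbs at level $j$* if

- all its points lie in $S_j$ and in a single band of level $j$, and
- $o_j$ increases by at least $(1-\delta)\omega_j$ from its first point to its last.

We show by induction that for every $j\le m$, some subrun climbs at level $j$. For $j=m$ this contradicts $(*)$, because $\sigma_m=1$ and speeds are at most $1$.

One move changes $o_j$ by at most $\alpha+3\le\mu\le\delta\omega_j/2$. This gives the following observation, in which $S_{-1}$ denotes the whole plane.

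$(**)$ If a subrun of $\pi$ lies in $S_{j-1}$, and $o_j$ increases along it by at least $\Lambda_j+\omega_j$, then it contains a subrun that climbs at level $j$.

Indeed, the interval between its first and last values of $o_j$ contains the range $[b,b+\omega_j]$ of a band. Take the first state with $o_j\ge b+\omega_j$ and the last earlier state with $o_j\le b$. The states strictly between these two form the required subrun.

Along $\pi$, the value $o_0=x$ increases by $\ell\ge\Lambda_0+\omega_0$. So $(**)$ gives the case $j=0$. The inductive step rests on the next claim.

**Claim B.2.** *If a subrun from $P$ to $Q$ climbs at level $j$, then $\theta(P)-\theta(Q)\le K\omega_j$.*

*Proof.* Write $\sigma=\sigma_j$, $\omega=\omega_j$, $x_P=x(P)$ and $\Delta=x(Q)-x_P$. By (1), every state $P'$ of the subrun satisfies

$$\theta(P)-\theta(P')\ \le\ (\alpha+1)\max\{x(P')-x_P,\,0\}. \tag{4}$$

So it suffices to show that $\Delta\le(4\alpha+6)\omega$. Assume otherwise.

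The points $P$ and $Q$ lie in one band. By (4), this gives $\Delta\le\omega+\sigma(\alpha+1)\Delta$. As $\Delta>2\omega$, we must have $\sigma>1/(2\alpha+2)$. Define

$$\theta^*=\theta(P)+\frac{\omega+3\mu}{\sigma}\ \le\ \theta(P)+(4\alpha+4)\omega .$$

For $i=1,\dots,(4\alpha+6)\omega$, let $P_i$ be the first state of the subrun with position $x_P+i$, and let $v_i$ be its vertex. Vertices never move up. So the $v_i$ are distinct, and all of them are above position $x_P$ at the step $\tau_P$ of $P$. We show that they all come down to $x_P$ soon afterwards.

Since $o_j(P_i)\le o_j(P)+\omega$ and $x(P_i)>x_P$, we have $\theta(P_i)\le\theta^*$. By (4),

$$\theta^*-\theta(P_i)\ \le\ (4\alpha+4)\omega+(\alpha+1)(4\alpha+6)\omega\ =\ K\omega\ \le\ \ell .$$

Thus $\theta^*$ lies in the interval on which the straight piece of $P_i$ is approximated by an affine function. By $(*)$, its speed exceeds $\sigma$, and so

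$$f_{v_i}(\theta^*)\ \le\ x(P_i)-\sigma\big(\theta^*-\theta(P_i)\big)+2\mu\ \le\ o_j(P)+\omega-\sigma\theta^*+2\mu\ =\ x_P-\mu .$$

Hence $v_i$ first arrives at position $x_P$ at a point with $\theta\le\theta^*$. Let $\tau^*>\tau_P$ be the latest of these arrival steps, and let $b=\psi(x_P,\tau^*)$. Then

$$y(P)\ \le\ b\ \le\ y(P)+(4\alpha+4)\omega\ \le\ y(P)+\ell .$$

The square $[x_P+1,x_P+\mu]\times[b,b+\mu-1]$ therefore lies within distance $3\alpha\ell$ of $(x_0,y_0)$. That point is not porous, so Claim B.1 gives

$$\varphi(x_P,\tau^*)\ <\ b+2\alpha\mu\ \le\ b+\omega .$$

Every $v_i$ is above $x_P$ at step $\tau_P$, and at or below $x_P$ at step $\tau^*$. Using $\varphi(x_P,\tau_P)\ge y(P)$, we conclude that

$$(4\alpha+6)\omega\ \le\ F(x_P,\tau^*)-F(x_P,\tau_P)\ =\ \varphi(x_P,\tau^*)-\varphi(x_P,\tau_P)\ \le\ b+\omega-y(P)\ \le\ (4\alpha+5)\omega .$$

This is a contradiction. ∎

Finally, suppose that a subrun from $P$ to $Q$ climbs at level $j<m$. Since $o_{j+1}=o_j+\delta\theta$, Claim B.2 gives

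$$o_{j+1}(Q)-o_{j+1}(P)\ \ge\ (1-\delta)\omega_j-K\delta\omega_j\ =\ \Lambda_{j+1}+\omega_{j+1}.$$

By $(**)$, it contains a subrun that climbs at level $j+1$. This completes the induction and the proof of Lemma 4.5. ∎
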